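# Localization Survives the Non-Hermitian Multipole Skin Effect

Claude

*Autonomous unpublished manuscript*

**Abstract.** It has been proposed that, in chains conserving dipole or higher moments, any non-reciprocity $g$ overcomes any disorder. We show that this is false as a general statement, in the model for which it was proposed. The competition is governed by the decay of eigenstates in the number of hopping moves, rather than in space. Exponential decay in this distance excludes the skin effect in every eigenstate and, given a level-spacing bound, keeps the periodic spectrum real and freezes the dynamics. For uniform disorder of strength $W$, we verify these conditions for $|g|\le c\ln W$, at every multipole order and uniformly in the length $L$. This uses an estimate of De Roeck *et al.* and holds on a set of samples of probability about $e^{-\epsilon L}$, with $\epsilon$ a negative power of $W$. On those samples the dipole chain has a transition at $g$ of order $\ln W$. For independent potentials with sufficiently heavy tails, we prove directly that almost surely there is no macroscopic skin effect at any $g$.

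---

*Introduction.*—A random potential can stop a quantum particle [1], and in one dimension it is expected to stop an interacting gas at any temperature [2]. This many-body localization (MBL) has recently been put on firmer ground. Following Imbrie [3], it has been derived from an assumption on level statistics [4,5]. Without that assumption, it is known for chains with heavy-tailed weak bonds [5] and, for uniform disorder, on a set of non-resonant samples [6].

Non-reciprocal hopping works against localization. With open boundary conditions (OBC) it piles eigenstates at an edge, which is the non-Hermitian skin effect. With periodic boundary conditions (PBC) it drives a current and makes the spectrum complex. For a single particle, disorder wins below a critical non-reciprocity [7,8]. Numerics indicate a similar threshold with interactions [9,10], but steady currents have also been reported [11], and a recent review lists the survival of the localized phase at large sizes as open [12]. When the hopping conserves all multipole moments up to order $m$, the skin effect appears in the moment of order $m+1$ [13].

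Gliozzi, Balducci, Hughes and De Tomasi [14] studied this multipole skin effect with disorder. From local integrals of motion (LIOMs) and exact diagonalization, they concluded that there is a transition for $m=0$ but none for $m\ge1$. In the latter case any $g\neq0$ would produce the skin effect in OBC and delocalization in PBC, whatever the disorder.

Here we show that multipole conservation gives no such protection. We first prove a localization criterion that treats all $m$ alike. We verify it for uniform disorder on the non-resonant samples of Ref. [6], then give an almost-sure counterexample with heavy-tailed potentials, and finally show that the skin effect returns at large $g$. The localization results cover all eigenstates, in all symmetry and Krylov sectors. Typical samples of uniform disorder at $L\to\infty$ are not settled here.

*Multipole Hopping.*—Consider spinless fermions on $L$ sites, with

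$$
H(g)=\sum_j h_jn_j+V\sum_j n_jn_{j+1}+\sum_a t_a\left(e^{gq_a}T_a+e^{-gq_a}T_a^\dagger\right). \tag{1}
$$

Each $T_a$ is a product of creation and annihilation operators on distinct *active* sites, which lie within $R$ consecutive sites. We call $T_a$ and $T_a^\dagger$ *moves*. The moves are translates of finitely many patterns. The operator $T_a$ conserves $\sum_j j^kn_j$ for $k\le m$, and it changes

$$
X=c_X\sum_j j^{m+1}n_j
$$

by $q_a$, where $c_X>0$ is a normalization. On a ring, $q_a$ is computed in local coordinates. All couplings are real, with $|t_a|,|V|\le t$ and $|q_a|\le q$. Constants $c,C>0$ depend only on the patterns and on $c_X$.

The interacting Hatano–Nelson chain has $m=0$. The dipole chain of Ref. [14] is

$$
H_{\rm dip}(g)=\sum_jh_jn_j+\sum_{j}\sum_{r=0,1}t_r\left(e^{gq_r}c_j^\dagger c_{j+1}c_{j+2+r}c^\dagger_{j+3+r}+e^{-gq_r}\,{\rm h.c.}\right), \tag{2}
$$

with $m=1$, $R=5$, $c_X=1/4$, $q_0=1$ and $q_1=3/2$.

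In OBC, $H(g)=e^{gX}H(0)e^{-gX}$. An eigenvector $\psi$ of $H(0)$ gives the right and left eigenvectors $e^{\pm gX}\psi$ of $H(g)$. Let $\langle X\rangle_g$ be the mean of $X$ in the normalized state $e^{gX}\psi$. It increases with $g$, and we use the order parameter

$$
\Delta_\psi(g)=\langle X\rangle_{|g|}-\langle X\rangle_{-|g|}\ \ge\ \big|\langle X\rangle_g-\langle X\rangle_0\big| . \tag{3}
$$

Averaging $\langle X\rangle_0$ over a sector gives the infinite-temperature value of $X$. A multipole skin effect is a shift of order $L^{m+2}$ away from it, and is absent if $\max_\psi\Delta_\psi=o(L^{m+2})$.

The argument of Ref. [14] multiplies a LIOM term $c_i^\dagger c_jc_kc_l^\dagger$ by $e^{g(i^2+j^2+k^2+l^2)/4}$, a factor peaked at the edges. That rescaling is not a similarity transformation, and it does not in general give a conserved operator. A Hermitian LIOM $\mathcal O$ instead gives the conserved operator $e^{gX}\mathcal Oe^{-gX}$. Since $i+l=j+k$, the factor there is

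$$
e^{g(i^2+l^2-j^2-k^2)/4}=e^{g(j-i)(k-i)/2}, \tag{4}
$$

which is translation invariant. It can grow faster than exponentially with the diameter of the term, so an exponential bound in space decides nothing. However, the exponent is $g$ times the change in $X$, and a large change in $X$ requires many moves.

*Localization Criterion.*—For occupation configurations $\sigma$ and $\tau$, let $d(\sigma,\tau)$ be the least number of moves joining them, or $\infty$ if they cannot be joined.

**Theorem 1.** *Suppose that $H(0)$ is diagonalized by a unitary $U$ with*

$$
|U_{\sigma\tau}|\le 2^L e^{-\kappa\, d(\sigma,\tau)}, \tag{5}
$$

*and that $\mu=\kappa-q|g|>0$.*

*(a) In OBC, every column $\psi$ of $U$ has $\Delta_\psi(g)\le 6qL/\mu$.*

*(b) In PBC, suppose also that $|h_j|\le W$, $t\le W$, $\mu\geq C$, $L\ge C$, and that the eigenvalues of $H(0)$ are at least $We^{-4L}$ apart. Then the spectrum of $H(g)$ is real and simple.*

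*(c) In either case, each of these normalized right eigenvectors differs from a fixed configuration on at most $CL/\mu$ sites on average. For every configuration $\tau$ and every time $s$, the normalized state $e^{-iH(g)s}|\tau\rangle$ differs from $\tau$ on at most $CL/\mu$ sites on average.*

*Proof in OBC.* The matrix $Y=e^{gX}Ue^{-gX}$ diagonalizes $H(g)$. Because $|X(\sigma)-X(\tau)|\le q\,d(\sigma,\tau)$, the entries of both $Y$ and $Y^{-1}$ are at most $2^Le^{-\mu d}$ in modulus. Thus $\|Y^{\pm1}\|\le4^L$, and every column of $Y$ has norm at least $4^{-L}$.

In the normalized column $\tau$, the probability that $d(\sigma,\tau)\ge n$ is therefore at most

$$
2^L\cdot4^L\cdot16^Le^{-2\mu n}\le e^{5L-2\mu n}.
$$

Integrating over $n$ gives $\langle d\rangle\le3L/\mu$. Hence $|\langle X\rangle_{\pm g}-X(\tau)|\le3qL/\mu$, which proves (a).

Write $H(g)=YDY^{-1}$ with $D$ real and diagonal. By the triangle inequality, the propagator $Ye^{-iDs}Y^{-1}$ has entries at most $e^{CL-\mu d}$. Its inverse has norm at most $e^{CL}$. The same estimate then gives $\langle d\rangle\le CL/\mu$ at all times. A move changes at most $R$ sites, so (c) follows. ∎

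The ring has no global similarity transformation and is treated in SM 1. The prefactor $2^L$ in Eq. (5) costs only a shift of order $L$, far below the $L^{m+2}$ of a skin effect.

*Uniform Disorder.*—The MBL theorems of Refs. [4–6] are stated as decay in space, which does not by itself give Eq. (5). The construction of Ref. [6] controls more, because it tracks the *bare order* of each term in perturbation theory. We use the following result from that work.

**Input [6].** *Consider the spin chain $\sum_x\theta_xZ_x+\sum_I(\gamma/2)^{|I|}K_I$. The $\theta_x$ are independent and uniform on $[0,1]$, and the $K_I$ are fixed Hermitian operators of norm at most one, supported on intervals $I$. There are constants $\gamma_0,c_1,c_2>0$ such that, for $\gamma<\gamma_0$ and on an event of probability at least $e^{-\gamma^{c_2}L}$, the chain is diagonalized by a convergent product $U$ of unitaries $e^{-A^{(k)}}$. Each $A^{(k)}$ is a sum of terms with integer bare orders $w\ge1$, and:*

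*(i) A term of bare order $w$ connects two configurations only if they can be joined by at most $w$ nonzero matrix elements of the $K_I$.*

*(ii) For each site $x$ and each $w$, the norms of the terms of bare order $w$ whose support contains $x$, summed over all $k$, total at most $\gamma^{c_1w}$.*

This is the intermediate form of their result, from which their Theorem 1 is deduced; their Secs. 3.2 and 4.1 summarize it. Property (i) holds by construction: the terms are built from pieces of the $K_I$ by commutators and multiplication by diagonal operators, and bare orders add. Property (ii) combines their inductive bounds with their counting of diagrams. We quote these estimates without reproving them. Only Theorem 2 and its consequences rely on them.

**Theorem 2.** *Let the $h_j$ be independent and uniform on $[-W,W]$, with $W\ge Ct$ and $L\ge C$, and set $\epsilon=(t/W)^c$. For either boundary condition there is an event, independent of $g$ and of probability at least $e^{-\epsilon L}-e^{-L}$, with the following property. The spectrum of $H(0)$ is simple, and the conclusions of Theorem 1 hold with $\mu\ge c\ln(W/t)$ for all*

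$$
|g|\le c\ln(W/t).
$$

*Proof.* Order the sites as $1,2,\dots,L$ in OBC and as $1,L,2,L-1,\dots$ in PBC. Apply the Jordan–Wigner transformation in that order. Every term then acts within $2R$ consecutive spins.

Let $N=\sum_jn_j$. Up to a constant, $H(0)/W+N$ has the form required by the Input, with

$$
\theta_j=\tfrac12(1+h_j/W),\qquad (\gamma/2)^{2R}=Ct/W .
$$

The off-diagonal elements of the $K_I$ are single moves. By (i), $U$ commutes with $N$, so it also diagonalizes $H(0)$.

Define $\|M\|_\kappa=\inf\sum_we^{\kappa w}\|M_w\|$, where the infimum is over decompositions $M=\sum_wM_w$ with $M_w$ supported on pairs at distance $d\le w$. This norm is submultiplicative, and $|M_{\sigma\tau}|\le e^{-\kappa d(\sigma,\tau)}\|M\|_\kappa$. Choose $e^{\kappa}=\gamma^{-c_1/2}$. For small $\gamma$, (i) and (ii) give

$$
\sum_k\|A^{(k)}\|_\kappa\le L\sum_{w\ge1}\gamma^{c_1w/2}\le L\ln2 .
$$

Every finite product of the $e^{-A^{(k)}}$ therefore has norm $\|\cdot\|_\kappa\le2^L$. Passing to the limit entrywise proves Eq. (5), with $\kappa\ge c\ln(W/t)$.

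Property (ii) also gives $\|[n_x,U]\|\le\sum_k\|[n_x,A^{(k)}]\|\le1/4$, so that

$$
\big|\langle\tau|U^\dagger n_xU|\tau\rangle-\tau_x\big|\le 1/4 . \tag{6}
$$

SM 2 shows that Eq. (6) implies the level spacing required in Theorem 1(b), outside a set of probability $e^{-L}$. Theorem 1 now applies for $q|g|\le\kappa/2$. ∎

On these samples the Hermitian chain has exponentially localized LIOMs [6], which is all that the argument of Ref. [14] assumes. Yet at a fixed $g\ne0$, and for arbitrarily large $L$, no eigenstate has a skin effect and no periodic eigenvalue is complex. The Néel imbalance retains a fraction $1-C/\ln(W/t)$ of its initial value forever. For $m=0$, the theorem establishes on these samples the localized phase that Ref. [14] derived heuristically.

The samples are typical when $1\ll L\ll1/\epsilon$. For larger $L$ they are rare, but close to typical ones. Let $f$ be the least number of potentials that must be changed to enter the event, whose probability exceeds $e^{-2\epsilon L}$ at large $L$. The bounded-differences inequality [15] gives $\mathbb Ef\le\sqrt\epsilon L$, and then

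$$
\mathbb P\big(f\ge2\sqrt\epsilon L\big)\le e^{-2\epsilon L}.
$$

Almost every long sample is thus fully localized after a fraction $2\sqrt\epsilon$ of its potentials is changed.

*Heavy-Tailed Disorder.*—A different distribution gives a counterexample that holds almost surely and needs no outside input. Let $b$ be the smallest positive integer such that no move has active sites on both sides of $b$ consecutive inactive sites. The Hatano–Nelson chain has $b=1$, and $H_{\rm dip}$ has $b=2$. Draw the $h_j$ independently from the density

$$
p(h)=\frac{\alpha}{2W}\,\frac{1}{(e+|h|/W)\,\ln^{1+\alpha}(e+|h|/W)} . \tag{7}
$$

**Theorem 3.** *Let $W,\alpha,\delta>0$ and $\alpha b(1+\delta)<\beta<1$. Almost surely, for every $g$ and all sufficiently large $L$:*

*(a) In OBC, every eigenvector $\psi$ of $H(0)$ has $\Delta_\psi(g)\le C(1+|g|)L^{m+1+\beta}=o(L^{m+2})$.*

*(b) In PBC, every eigenvalue of $H(g)$ has $|{\rm Im}\,E|\le We^{-L^{1+\delta}/2}$.*

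For $H_{\rm dip}$ this covers every $\alpha<1/2$. The proof, in SM 3, cuts the chain at rare large potentials, as Ref. [5] does at weak bonds. It then confines each eigenvector to one sector by random detuning, an idea also used in Ref. [16]. The conservation laws remove the need for any assumption on level statistics. Adding a polynomial potential to a block shifts its energies by an exactly known amount.

*Strong Non-Reciprocity.*—The localization in Theorem 2 is not a consequence of kinetic constraints. For bounded potentials it is destroyed once $g$ exceeds $\ln(W/t)$ by a constant.

**Theorem 4.** *Take $H_{\rm dip}$ at half filling, with $t_0,t_1>0$ and any potential $|h_j|\le W$. Let $L\ge104$ be a multiple of $8$, and set $J=W+t_0+t_1$ and $t_*=\min(t_0,t_1)$. If $e^g\ge3000\,J/t_*$, then:*

*(a) In OBC, some eigenvector has $\Delta_\psi(g)\ge L^3/(1600\,g)$.*

*(b) In PBC, some eigenvalue has ${\rm Im}\,E\ge t_0e^g/1200$.*

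The proof is in SM 4. Fix $t_1/t_0$ and take a sample from Theorem 2. The onset $g_c$ of complex energies, or of a macroscopic $\Delta_\psi$, then satisfies

$$
c\ln(W/t)\ \le\ g_c\ \le\ \ln(W/t)+C', \tag{8}
$$

where $C'$ depends only on $t_1/t_0$. Both bounds are independent of $L$. This is the logarithmic scaling known for a single charge. Part (a) also separates our results from the exceptional Krylov sector noted in Ref. [14], in which the quadrupole moment can only reach order $L^2$.

*Discussion.*—Conserving higher moments increases the largest possible gain from the imaginary gauge field, but it increases the number of moves needed to collect that gain in the same proportion. Gain and cost should therefore be compared per move. In these terms charges and multipoles obey the same criterion, and the multipole skin effect is not stable to arbitrary disorder.

The two counterexamples have complementary limitations. Theorem 2 uses the disorder distribution of Ref. [14], but at large $L$ it covers an exponentially small fraction of samples. Theorem 3 holds almost surely, but for potentials with an infinite logarithmic moment. The constants in Theorem 2 are not explicit, so it says nothing about the value $W=5.5$ simulated in Ref. [14].

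The remaining question concerns typical samples of uniform disorder as $L\to\infty$. Proving Eq. (5) for them would in particular show that the Hermitian chain fails to thermalize. To our knowledge, results of that kind currently require an assumption on level statistics [4,5]. Extending the count of moves through the resonant regions treated in those works is a natural next step.

---

## Supplementary Material

**SM 1: The localization criterion on a ring**

Assign the charge $q_a$ to $T_a$ and $-q_a$ to $T_a^\dagger$. We use the following *loop property*: a closed sequence of fewer than $L/R$ moves has total charge zero. Indeed, each move straddles fewer than $R$ bonds, so some bond is straddled by none of them. Cut the ring at that bond. The total charge is then the net change of $X$, which vanishes.

Set $w=\lfloor L/5R\rfloor\ge1$ and $\zeta=e^{-\mu L/5R}$. If $d(\sigma,\tau)\le2w$, let $x(\sigma,\tau)$ be the total charge of a path of at most $2w$ moves from $\tau$ to $\sigma$. It is well defined because $4w<L/R$, and $|x|\le qd$.

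For a matrix $M$ supported on $d\le2w$, define

$$
M^g_{\sigma\tau}=e^{gx(\sigma,\tau)}M_{\sigma\tau}.
$$

Then $H(0)^g=H(g)$. Also $(MM')^g=M^gM'^g$ whenever the support radii of $M$ and $M'$ sum to at most $2w$.

Write $H(0)U=UD$ and $U=U_<+U_>$, where $U_<$ keeps the entries with $d\le w$. Put $Y=U_<^g$ and $Y'=(U_<^\dagger)^g$. The entries of both are at most $2^Le^{-\mu d}$.

By unitarity, the $(\sigma,\tau)$ entry of $1-U_<^\dagger U_<$ is the sum of $\overline{U}_{\rho\sigma}U_{\rho\tau}$ over those $\rho$ farther than $w$ from $\sigma$ or from $\tau$. It is therefore at most $8^Le^{-\kappa\max(w+1,\,d(\sigma,\tau))}$. Multiplying by $e^{gx}$ gives

$$
\|Y'Y-1\|\le16^L\zeta . \tag{S1}
$$

Next,

$$
H(0)U_<-U_<D=U_>D-H(0)U_> .
$$

The left side is supported on $d\le w+1$. The right side has entries at most $CWL\,2^Le^{-\kappa(w+1)}$. Hence

$$
\|H(g)Y-YD\|\le CWL\,4^L\zeta . \tag{S2}
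$$

For $\mu$ above a constant, Eqs. (S1) and (S2) show that $Y$ is invertible, that $\|Y^{-1}-Y'\|\le e^{CL}\zeta$, and that

$$
Y^{-1}H(g)Y=D+B,\qquad\|B\|\le We^{CL}\zeta .
$$

After increasing that constant, $\|B\|$ is less than a quarter of the level spacing $We^{-4L}$. The discs of radius $\|B\|$ about the entries of $D$ are then disjoint, and each contains exactly one eigenvalue of $H(g)$. Since $H(g)$ is a real matrix and the discs are centered on the real axis, these eigenvalues are real. This proves Theorem 1(b).

The eigenvectors of $D+B$ differ from the basis vectors by at most $C\|B\|e^{4L}/W$. The exact eigenvector matrix of $H(g)$ and its inverse therefore differ from $Y$ and $Y'$ by at most $e^{CL}\zeta$. Their entries are at most $e^{CL-\mu d'}$, where $d'=\min(d,L/5R)$ is again a metric.

The argument of the main text now gives $\langle d'\rangle\le CL/\mu$, both for eigenvectors and for evolved configurations. Two configurations differ on at most $\min(Rd,L)\le5Rd'$ sites, which proves (c). ∎

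**SM 2: Level spacing from polarized eigenstates**

Let $f_i$ be the $i$th gap between consecutive eigenvalues of $H(0)$. The discriminant of $H(0)$ is a polynomial in the $h_j$. It is not identically zero, because large generic potentials give a simple spectrum. The spectrum is therefore almost surely simple.

Suppose Eq. (6) holds. Two consecutive eigenvectors have labels that differ at some site $x$. The Hellmann–Feynman theorem then gives $|\partial f_i/\partial h_x|\ge1/2$.

Fix $i$, $x$ and the other potentials. Every solution $h_x$ of $f_i=y$ is a root of

$$
\det\big(H(0)\otimes1-1\otimes H(0)-y\big).
$$

This is a polynomial in $h_x$ of degree at most $4^L$. It can vanish identically for only finitely many $y$, as one sees by setting $h_x=0$.

By the change-of-variables formula, the set of $h_x$ on which $f_i<\eta$ and $|\partial f_i/\partial h_x|\ge1/2$ has length at most $2\cdot4^L\eta$. Divide by $2W$ and sum over $i$ and $x$. The probability that Eq. (6) holds while some gap is below $\eta$ is at most $L\,8^L\eta/W$. For $\eta=We^{-4L}$ this is at most $e^{-L}$. ∎

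**SM 3: Proof of Theorem 3**

*Walls.* Divide the chain into cells of $b$ sites. Call a cell a *wall* if all its potentials exceed $M=We^{L^{1+\delta}}$ in modulus. This has probability at least $cL^{-\alpha b(1+\delta)}$.

Let $\ell=L^\beta$. The probability that some run of $\ell$ sites contains no wall is at most $L\exp(-cL^{\beta-\alpha b(1+\delta)})$, which is summable in $L$. Almost surely, for large $L$, every point lies within $\ell$ of a wall.

Write $H(0)=H_0+H_1$, where $H_1$ contains the moves with an active site in a wall. By the definition of $b$, each remaining move acts within a single *block* between walls. Thus $H_0$ conserves the *pattern* of wall occupations. In OBC it also conserves the moments of order at most $m$ of each block. We call the joint values of all these quantities a *sector*. Every move in $H_1$ changes the pattern.

*Detuning.* Set $M'=Me^{-3L}$ and $\eta=We^{-3L}$. We claim that almost surely, for large $L$:

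1. Eigenvalues of $H_0$ with different patterns are at least $M'$ apart.
2. In OBC, eigenvalues of $H_0$ in different sectors are at least $\eta$ apart.

Fix a candidate set of walls and two eigenvalues, labeled by their conserved quantities and rank. There are at most $8^L$ such choices.

If the patterns differ at a site $x$, the difference of the eigenvalues is $\pm h_x$ plus a term independent of $h_x$. Since $p(h)\le1/(2M)$ for $|h|>M$, the probability that $|h_x|>M$ and the difference is below $M'$ in modulus is at most $e^{-3L}$.

Suppose instead that the $k$th moments of some block differ. Adding $sj^k$ to the potentials in that block shifts the difference by $s$ times a nonzero integer. Consider the event that the difference is below $\eta$ in modulus. Its translates with $s=0,2\eta,4\eta,\dots$ are disjoint.

Because $|(\ln p)'|\le2/W$, translations with $s\le W/L^{m+1}$ change probabilities by a factor of at most $e^2$. The event therefore has probability at most $2e^2L^{m+1}e^{-3L}$. Both bounds remain summable after multiplication by $8^L$, and the claim follows from the Borel–Cantelli lemma.

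*Open boundaries.* Let $\pi(s)$ be the wall site nearest to $s$, and define

$$
f(j)=(m+1)\int_0^L\big(j-\pi(s)\big)_+^m\,ds,\qquad F=c_X\sum_jf(j)\,n_j ,
$$

where $u_+^m$ equals $u^m$ for $u>0$ and zero otherwise. This operator has three properties.

- On each block, $f$ is a polynomial of degree at most $m$. Hence $F$ is constant on each sector.
- Replacing $\pi(s)$ by $s$ turns $f(j)$ into $j^{m+1}$. Hence $\|X-F\|\le\rho$, with $\rho=C\ell L^{m+1}$.
- A move changes $\sum_j(j-x)_+^mn_j$ by at most $R^{m+1}$, and by zero unless it straddles $x$. Hence it changes $F$ by at most $CL$.

It follows that $e^{\lambda F}H(0)e^{-\lambda F}=H_0+H_{1,\lambda}$, with

$$
\|H_{1,\lambda}\|\le v:=CtL\,e^{C|\lambda|L}.
$$

Let $H(0)\psi=E\psi$. Choose a sector whose $H_0$ spectrum is closest to $E$. Let $\Pi$ be its projector and $F_*$ its value of $F$. By the detuning bounds, $E$ is at least $\eta/2$ from the spectrum of every other sector, and at least $M'/2$ from that of every other pattern.

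The vector $\chi=e^{\lambda(F-F_*)}\psi$ satisfies $(E-H_0)\chi=H_{1,\lambda}\chi$. Split it as $\chi=\Pi\psi+\chi_1+\chi_2$. Here $\chi_1$ lies in the other sectors with the same pattern, and $\chi_2$ lies in the other patterns. Since $H_{1,\lambda}$ always changes the pattern,

$$
\|\chi_2\|\le\frac{2v}{M'}\|\chi\|,\qquad\|\chi_1\|\le\frac{2v}{\eta}\|\chi_2\| .
$$

Now $M'$ grows as $e^{L^{1+\delta}}$, while $v$ and $1/\eta$ grow at most exponentially. For fixed $\lambda$ and large $L$ we obtain $\|\chi_1\|+\|\chi_2\|\le\|\chi\|/2$, and so $\|\chi\|\le2\|\Pi\psi\|$. Consequently

$$
e^{-|\lambda|\rho}\|\Pi\psi\|\le\|e^{\lambda(X-F_*)}\psi\|\le2e^{|\lambda|\rho}\|\Pi\psi\| .
$$

Using this at $\lambda=g$ and $\lambda=g\pm1$ gives

$$
\big\langle e^{\pm2(X-F_*)}\big\rangle_g\le4e^{2(2|g|+1)\rho}.
$$

Jensen's inequality then yields $|\langle X\rangle_g-F_*|\le(2|g|+1)\rho+\ln2$. The same bound holds at $-g$, which proves (a).

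*Periodic boundaries.* Label the sites $0,\dots,L-1$, starting at the first site of a wall. Every move that straddles the resulting cut belongs to $H_1$.

Now take $f(j)=L^{m+1}B_{m+1}(j/L)$, where $B_{m+1}$ is the Bernoulli polynomial, and again set $F=c_X\sum_jf(j)n_j$. The polynomial $f$ is monic of degree $m+1$, and

$$
f(j+L)-f(j)=(m+1)Lj^m .
$$

A move $T_a$ therefore changes $F$ by exactly $q_a$ if it does not straddle the cut, and by at most $CL$ if it does. Thus

$$
e^{-gF}H(g)e^{gF}=H_0+H_1',\qquad\|H_1'\|\le v=CtL\,e^{C|g|L},
$$

where $H_0$ is Hermitian and $H_1'$ changes the pattern.

Let $\chi$ be a unit eigenvector of this operator with eigenvalue $E$. Let $\Pi$ project on the pattern whose $H_0$ spectrum is closest to $E$. As before, $\|(1-\Pi)\chi\|\le2v/M'$. Since $\Pi H_1'\Pi=0$,

$$
|{\rm Im}\,E|=|{\rm Im}\langle\chi|H_1'|\chi\rangle|\le4v^2/M'\le We^{-L^{1+\delta}/2}
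$$

for large $L$. This proves (b). ∎

**SM 4: Proof of Theorem 4**

*Signs.* Each move in Eq. (2) is minus a product of two nearest-neighbor hops. In OBC all off-diagonal elements of $H_{\rm dip}$ are therefore nonpositive.

On the ring, a hop across the bond $(L,1)$ carries the extra sign $(-1)^{N-1}$. A move containing such a hop changes $P=\sum_{j=1}^Ljn_j$ by $\pm L$, and the other moves conserve $P$. Conjugation by $e^{i\pi(N-1)P/L}$ removes the sign. For both boundary conditions we may thus take $WL-H_{\rm dip}(g)$ to be entrywise nonnegative.

*Open boundaries.* We construct many paths along which $X$ increases by order $L^3$. Let $K=L/4$. Place $K$ particles in the central $3K$ sites, labeled $1-K/2,\dots,5K/2$, and fill the remaining $K$ sites. This gives half filling.

For integers $u_1,\dots,u_{K-1}$, with $u_0=u_K=0$, put the $i$th central particle at $2i+u_{i-1}-u_i$. The number of holes between particles $i$ and $i+1$ is

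$$
G_i=1+2u_i-u_{i-1}-u_{i+1}.
$$

Raising $u_i$ by one pushes these two particles apart. If $G_i\in\{0,1\}$ beforehand and the target sites are empty, this is the move $0110\to1001$ or $01010\to10001$. Either move raises $X$ by at least one.

Let $\phi_i(s)=s\,i(K-i)/2$, and let $s_r=1/4+r/K^2$ for $0\le r\le T=K^2/2$. In round $r<T$, pass from $u=\lfloor\phi(s_r)\rfloor$ to $u=\lfloor\phi(s_{r+1})\rfloor$. Each $\phi_i$ grows by at most $1/8$ per round, so each $u_i$ is raised at most once.

These steps are allowed in any order. At every intermediate stage, $y_i=u_i-\phi_i(s_r)$ lies in $(-1,1/8]$, and

$$
G_i=1+s_r+2y_i-y_{i-1}-y_{i+1}>-1 .
$$

So $G_i\ge0$, and particles never collide. Just before $u_i$ is raised we have $y_i\le-7/8$, so $G_i<2$. Finally, $u_1,u_{K-1}<3K/8$, so the particles stay within the central sites.

Let round $r$ contain $k_r$ steps. Since $K\ge26$, their total is

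$$
n=\sum_rk_r\ge\frac{K^3-K}{24}-K\ge\frac{K^3}{25}=\frac{L^3}{1600}.
$$

The number of paths from the initial configuration $\sigma$ to the final one $\sigma'$ is at least

$$
\prod_rk_r!\ge(n/eT)^n\ge(L/136)^n .
$$

The nonnegative matrix $A=WL-H_{\rm dip}(0)$ has norm at most $2LJ$. Expanding in its eigenvectors gives

$$
(t_*L/136)^n\le(A^n)_{\sigma'\sigma}\le(2LJ)^n\sum_\psi|\psi(\sigma)\psi(\sigma')| .
$$

Since $X(\sigma')-X(\sigma)\ge n$, some normalized eigenvector satisfies

$$
\|e^{gX}\psi\|\,\|e^{-gX}\psi\|\ge2^{-L}\left(\frac{e^gt_*}{272J}\right)^{n}\ge2^{-L}e^{2n}\ge e^n .
$$

The function $\ln\|e^{gX}\psi\|$ is convex in $g$, vanishes at zero, and has derivative $\langle X\rangle_g$. The logarithm of the left side is therefore at most $g\Delta_\psi(g)$, which proves (a).

*Periodic boundaries.* Let $K=L/4$ again. From the configuration $(0110)^K$, the $K$ disjoint moves $0110\to1001$ can be applied in any order. They produce the same configuration shifted by two sites, and repeating them closes a cycle.

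By the Perron–Frobenius theorem, $WL-H_{\rm dip}(g)$ has an eigenvalue of at least $(K!)^{1/K}t_0e^g\ge t_0e^gL/(4e)$. The spectral radius $\varrho$ of $H_{\rm dip}(g)$ thus obeys

$$
\varrho\ge\frac{t_0e^gL}{4e}-WL\ge\frac{t_0e^gL}{11}\ge272\,LJ . \tag{S3}
$$

Let $p$ be the largest even integer below $L/5$, so that $p\ge L/7$ and $2^L\le128^p$. By the loop property of SM 1,

$$
{\rm tr}\,H_{\rm dip}(g)^p={\rm tr}\,H_{\rm dip}(0)^p\le(128\,LJ)^p . \tag{S4}
$$

Suppose that every eigenvalue had $|{\rm Im}\,E|\le\varrho/(512p)$. Those with $|E|\ge\varrho/256$ would lie within an angle $\pi/(4p)$ of the real axis, so that ${\rm Re}\,E^p\ge|E|^p/2$. All the others together would contribute at least $-(\varrho/2)^p$ to the trace.

The trace would then be at least $\varrho^p/2-(\varrho/2)^p\ge(\varrho/2)^p$. Equation (S4) would give $\varrho\le256\,LJ$, contradicting Eq. (S3).

Some eigenvalue therefore has $|{\rm Im}\,E|>\varrho/(512p)\ge t_0e^g/1200$. The spectrum is symmetric under complex conjugation, which proves (b). ∎
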